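# A short proof of the uniqueness of Alt–Phillips blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carducci and Tortone proved that positive, one-dimensional and translational cylindrical blow-ups of the Alt–Phillips problem are unique, with a logarithmic rate of convergence. Their proof uses three different epiperimetric inequalities. We prove their theorem in full, together with their polynomial rates, from a single one-sided gradient inequality on the sphere. The inequality follows from Taylor's formula and one compactness argument.

## 1. Introduction

Let $d\ge2$, $\gamma\in(0,2)$ and $\beta=2/(2-\gamma)$. Put $f(s)=\frac\gamma2s^{\gamma-1}$ for $s>0$, and $f(0)=0$. Let $u\ge0$ minimize

$$J(u)=\int_{B_1}\big(|\nabla u|^2+u^\gamma\mathbf 1_{\{u>0\}}\big)\,dx$$

with respect to its boundary values, and let $0\in\partial\{u>0\}$. A *blow-up* is a limit of $u_r(x)=r^{-\beta}u(rx)$ along a sequence $r\to0$. We consider blow-ups which, after a rotation, have the form

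$$b(y,z)=B(y),\qquad (y,z)\in\mathbb R^n\times\mathbb R^{d-n},\qquad B>0\ \text{ on }\mathbb R^n\setminus\{0\}.$$

Set $V=f'(B)$, which is homogeneous of degree $-2$. A *Jacobi field* of $B$ is a solution of $\Delta\psi=V\psi$ in $\mathbb R^n\setminus\{0\}$.

**Theorem 1** (Carducci–Tortone [CT, Theorem 1.1]). *Suppose that $u$ has a blow-up $b$ as above, and that one of the following holds:*

- (i) *$n=d$;*
- (ii) *$n=1$;*
- (iii) *$2\le n<d$, $\gamma>1$, and every $(\beta-1)$-homogeneous Jacobi field of $B$ is a linear combination of the $\partial_{y_i}B$.*

*Then $b$ is the only blow-up. Moreover, there are $\alpha=\alpha(d,\gamma,b)\in(0,1)$ and $r_0>0$ such that*

$$\|u_r-b\|_{L^\infty(B_1)}\le|\log r|^{-\alpha}\qquad\text{for }0<r<r_0 .$$

The same proof gives the rate $r^\alpha$ when $n=1$ and $\gamma>1$, and when $B$ is sub-integrable (see Section 4). These are the polynomial rates of [CT, Theorems 1.3(i) and 1.4(i)].

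### Previous work

The only proof of Theorem 1 that I know is that of [CT, Sections 3 and 6–9]. It establishes one epiperimetric inequality for each case:

- Case (i) uses a competitor built from a spectral decomposition and a gradient flow.
- Case (ii) uses a seven-step contradiction argument and a sharp energy expansion.
- Case (iii) combines the two methods through an oblique decomposition of $H^1$ into four subspaces.

For the one-dimensional cone with $\gamma=1$, [CT] refers to the theory of the obstacle problem; see [C, CSV1].

### What is new

The new result is the gradient inequality, Proposition 2, at cylindrical and one-dimensional cones with $\gamma>1$. Its proof treats (i)–(iii) together.

The main idea is to expand the energy *at the given function* $v$, rather than at a comparison cone $q$. Near the zero set of $b$, where the linearization is singular, convexity gives the remainder a favourable sign. An upper bound for the energy of $q$ then bounds $v-q$ in $H^1$ directly.

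As a result, we need no epiperimetric competitors, gradient flows, oblique decomposition or strong $H^1$ convergence. In case (ii), the sharp energy expansion is replaced by the inequality $f(s+t)\le f(s)+f(t)$.

Several ingredients are borrowed, and all of them are proved below.

- The comparison cones, the statement of Lemma 3 and the supersolution $B^{\gamma-1}$ come from [CT].
- Gaussian separation of variables along a cylinder is familiar from mean curvature flow [CM].
- Linearizing around the nearest cone is a standard device, used for example in [W2].
- The finite-dimensional reduction, and the passage from a gradient inequality to convergence, are Simon's [S]. Carducci and Velichkov [CV] use a scheme like that of Section 6 for isolated one-phase singularities.
- One-sided gradient inequalities for the obstacle problem appear in [CSV2].

We do not remove the hypothesis in (iii). Nor do we reprove the epiperimetric inequalities or the sharpness results of [CT].

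### Results used

Apart from textbook analysis, we use two classical facts, both also used in [CT].

**(R) Basic regularity** [P, AP, W1]. For some $\kappa>0$, the functions $u_r$ with $r\le1/4$ are bounded in $C^{1,\kappa}(\overline{B_2})$. Blow-ups are $\beta$-homogeneous minimizers. In $\{u>0\}$, the function $u$ is smooth and $\Delta u=f(u)$. If $\gamma\ge1$, then $u\in C^{1,1}_{\rm loc}$ and this equation holds almost everywhere in $B_1$.

**(Ł) Łojasiewicz's inequality** [L]. If $G$ is real analytic near $0\in\mathbb R^N$ and $G(0)=0$, then $|G|^{1+\sigma}\le C|\nabla G|^2$ near $0$, for some $\sigma\in[0,1)$ and $C>0$.

Constants $c,C$ depend only on $d,\gamma,b$. Constants $C_u$ may also depend on $u$.

## 2. The gradient inequality

The case $n=1$, $\gamma<1$ cannot occur (Section 7). So we may assume that $n=d$ or $\gamma\ge1$.

Let $S=\mathbb S^{d-1}$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(S)$. We identify functions on a sphere with their $\beta$-homogeneous extensions. With $\lambda=\beta(\beta+d-2)$, define

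$$\mathcal F(v)=\int_S\big(|\nabla_S v|^2-\lambda v^2+v^\gamma\big),\qquad \mathcal Mv=-\Delta_Sv-\lambda v+f(v).$$

Thus $\mathcal Mv$ is the restriction to $S$ of $-\Delta v+f(v)$, and $\mathcal Mb=0$. Set

$$\mathcal U_\delta=\{v\in H^2(S)\cap C(S):\ v\ge0,\ \|v-b\|_\infty\le\delta\}.$$

Let $\delta_0=\frac12\min_Sb$ if $n=d$, and $\delta_0=1$ otherwise. For $v,q\in\mathcal U_{\delta_0}$, expanding the squares gives

$$\mathcal F(q)-\mathcal F(v)=2\langle\mathcal Mv,q-v\rangle+\|\nabla_S(q-v)\|^2-\lambda\|q-v\|^2+\int_SR(v,q),\tag{1}$$

where

$$R(v,q)=q^\gamma-v^\gamma-2f(v)(q-v).$$

If $\gamma\ge1$, then $R\ge0$ by convexity. If $n=d$, then $R\ge-C(q-v)^2$, because $v$ and $q$ are bounded away from zero. In either case there is a constant $\Lambda$ such that

$$\mathcal F(v)-\mathcal F(q)\le2\langle\mathcal Mv,v-q\rangle+\Lambda\|v-q\|^2.\tag{2}$$

**Proposition 2.** *There are $\delta\in(0,\delta_0]$ and $\sigma\in[0,1)$, depending only on $d,\gamma,b$, such that*

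$$\big(\mathcal F(v)-\mathcal F(b)\big)_+^{1+\sigma}\le C\|\mathcal Mv\|^2\qquad\text{for all }v\in\mathcal U_\delta .$$

*One can take $\sigma=0$ if $n=1$ and $\gamma>1$, or if $B$ is sub-integrable.*

When $\|\mathcal Mv\|\ge1$, this follows from (2) with $q=b$. So it suffices to consider functions $v$ with

$$\|\mathcal Mv\|\le1\qquad\text{and}\qquad\mathcal F(v)\ge\mathcal F(b).\tag{3}$$

In Sections 3–5 we assume that **$n=d$ or $\gamma>1$**. In particular, if $n<d$, then $\beta>2$ and $V$ is comparable to $|y|^{-2}$. The remaining case $n=\gamma=1$ is treated in Section 7.

## 3. Jacobi fields

Put

$$S^*=S\cap\{y\ne0\},\qquad L=-\Delta_S-\lambda+V,\qquad X=\{w\in H^1(S):w/|y|\in L^2(S)\}.$$

The space $C_c^\infty(S^*)$ is dense in $X$ with its natural norm. Indeed, a cutoff at distance $s$ from $\{y=0\}$ has gradient at most $C|y|^{-1}\mathbf 1_{\{|y|\le2s\}}$, so dominated convergence applies as $s\to0$. Hence the equations on $S^*$ below may be tested with any element of $X$.

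Let
$$K=\{w\in X:Lw=0\text{ on }S^*\}.$$
Let $K_B\subset K$ be the finite-dimensional space of $\beta$-homogeneous Jacobi fields of $B$, regarded as functions independent of $z$.

**Lemma 3.** *Every $w\in K$ has the form $w_0(y)+\sum_jz_j\psi_j(y)$, where $w_0\in K_B$ and the $\psi_j$ are $(\beta-1)$-homogeneous Jacobi fields of $B$.*

*Proof.* We may assume $n<d$, so that $\gamma>1$. On $\mathbb R^n\setminus\{0\}$, the operator $H=-\Delta+y\cdot\nabla+V$ is symmetric with respect to $d\mu=e^{-|y|^2/2}dy$. The positive function $g=B^{\gamma-1}$ is $(\beta-2)$-homogeneous. Using $\Delta B=f(B)$ and $|\nabla B|\ge\beta B/|y|$, we find

$$\frac{Hg}{g}=\beta-2+(\gamma-1)(2-\gamma)\frac{|\nabla B|^2}{B^2}\ge\beta-2+\frac c{|y|^2}.$$

For $\varphi\in C_c^\infty(\mathbb R^n\setminus\{0\})$, integration by parts therefore gives

$$\int(|\nabla\varphi|^2+V\varphi^2)\,d\mu=\int\Big(g^2\Big|\nabla\frac\varphi g\Big|^2+\frac{Hg}g\varphi^2\Big)d\mu\ge\int\Big(\beta-2+\frac c{|y|^2}\Big)\varphi^2\,d\mu.\tag{4}$$

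By cutting off at $0$ and at infinity, the resulting inequality extends to all $\varphi$ such that $\varphi$, $\nabla\varphi$ and $\varphi/|y|$ lie in $L^2(\mu)$.

Now let $w\in K$. By homogeneity,

$$-\Delta w+x\cdot\nabla w+Vw=\beta w\qquad\text{in }\mathbb R^d\setminus\{y=0\}.$$

Let $h(z)$ be a Hermite polynomial of degree $\nu$, so that $-\Delta h+z\cdot\nabla h=\nu h$. The coefficient

$$\varphi(y)=\int w(y,z)\,h(z)\,e^{-|z|^2/2}\,dz$$

satisfies $H\varphi=(\beta-\nu)\varphi$. Since $w\in X$, the Cauchy–Schwarz inequality shows that $\varphi$ is admissible in (4). Testing its equation with $\varphi$ shows that the left side of (4) equals $(\beta-\nu)\int\varphi^2d\mu$. Hence $\varphi=0$ whenever $\nu\ge2$.

The Hermite polynomials are complete, so $w$ is affine in $z$. The claims about its coefficients follow from $\Delta w=Vw$ and homogeneity. ∎

## 4. Comparison cones

**Lemma 4.** *There are nonnegative functions $q_p\in C^2(S)$ and elements $k_p\in K_B$, indexed by small $p$ in a finite-dimensional vector space, with the following properties.*

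- (a) *The map $p\mapsto q_p\in C(S)$ is $C^1$, and $q_0=b$. Its differential $Dq_0$ is injective, and the range of $Dq_0$ contains $K$.*
- (b) *$(\mathcal F(q_p)-\mathcal F(b))_+^{1+\sigma}\le C\|k_p\|^2$ for some $\sigma\in[0,1)$.*
- (c) *If $n\ge2$, then $\mathcal Mq_p=(|y|^{-2}k_p)\circ e^A$ for a skew-symmetric matrix $A=O(|p|)$. If $n=1$, then $k_p=0$, and $\mathcal Mq_p=0$ on $S\cap\{|y|\ge C|p|\}$.*

*Proof.* We may ignore injectivity: it is obtained at the end by restricting $p$ to a complement of $\ker Dq_0$.

**Case $n\ge2$.** Write $\mathcal F_n,\mathcal M_n$ for the analogues of $\mathcal F,\mathcal M$ on $\Sigma=\mathbb S^{n-1}$. Let $P$ be the $L^2(\Sigma)$-orthogonal projection onto $K_B$. The linearization $L_B$ of $\mathcal M_n$ at $B$ is self-adjoint and elliptic, with kernel $K_B$.

Since $B>0$ on $\Sigma$, the map

$$Q\mapsto\mathcal M_nQ+P(Q-B)$$

is analytic near $B$, from $C^{2,1/2}(\Sigma)$ to $C^{0,1/2}(\Sigma)$. Its differential $L_B+P$ is invertible. By the inverse function theorem, each small $a\in K_B$ has a preimage $Q_a=B+a+O(\|a\|^2)$. This preimage is positive, depends analytically on $a$, and satisfies $\mathcal M_nQ_a\in K_B$.

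The function $G(a)=\mathcal F_n(Q_a)-\mathcal F_n(B)$ is analytic, and $|\nabla G(a)|\le C\|\mathcal M_nQ_a\|$ by the chain rule. (All norms on $K_B$ are equivalent.) So (Ł) gives

$$G(a)_+^{1+\sigma}\le C\|\mathcal M_nQ_a\|^2.\tag{5}$$

As in [CT], $B$ is called *sub-integrable* if $G\le0$ near $0$. In that case (5) holds with $\sigma=0$.

Extend $Q_a$ to $\mathbb R^d$ as $|y|^\beta Q_a(y/|y|)$. For $p=(a,A)\in K_B\times\mathfrak{so}(d)$, set

$$q_p=Q_a\circ e^A,\qquad k_p=\mathcal M_nQ_a\in K_B.$$

The range of $Dq_0$ contains $K_B$ and the infinitesimal rotations $z_j\partial_{y_i}B$. By Lemma 3 and hypothesis (i) or (iii), it contains $K$. This gives (a).

Property (c) holds because $-\Delta Q_a+f(Q_a)$ is a $(\beta-2)$-homogeneous function of $y$.

Finally, $\mathcal F(q)=\int_S\big(q\,\mathcal Mq+(1-\frac\gamma2)q^\gamma\big)$. For $q=Q_a$, the integrand is a $(2\beta-2)$-homogeneous function of $y$. Its integral over $S$ is therefore a fixed positive multiple of its integral over $\Sigma$. Hence $\mathcal F(q_p)-\mathcal F(b)=c\,G(a)$, and (5) gives (b).

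**Case $n=1$.** Here $B=c_0|y|^\beta$ with $c_0^{\gamma-2}=\beta^2$, and $V=(\beta-1)(\beta-2)y^{-2}$. In particular $K_B=\{0\}$. By Lemma 3, $K$ lies in the span of the functions $z_jy_\pm^{\beta-1}$.

We rotate the two halves of $b$ independently. For $p=(A_+,A_-)\in\mathfrak{so}(d)^2$, set

$$q^\pm=(c_0y_\pm^\beta)\circ e^{A_\pm},\qquad q_p=q^++q^-,\qquad k_p=0.$$

Then (a) holds. Property (c) holds because $\mathcal Mq^\pm=0$, and the supports of $q^+$ and $q^-$ on $S$ overlap only within distance $O(|p|)$ of $\{y=0\}$.

Using $\mathcal F(q^+)+\mathcal F(q^-)=\mathcal F(b)$ and the equation of $q^+$, we get

$$\begin{aligned}\mathcal F(q_p)-\mathcal F(b)&=\int_S\Big((q^++q^-)^\gamma-(q^+)^\gamma-(q^-)^\gamma-2f(q^+)q^-\Big)\\&=2\int_S\int_0^{q^-}\big(f(q^++s)-f(q^+)-f(s)\big)\,ds\ \le\ 0,\end{aligned}$$

since $f$ is subadditive. So (b) holds with $\sigma=0$. ∎

## 5. Proof of Proposition 2

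By (a), we can fix a small closed ball of parameters on which $\|q_p-b\|\ge c|p|$. Given $v\in\mathcal U_\delta$ satisfying (3), choose $p$ in this ball to minimize $\|v-q_p\|$. Then $\|q_p-b\|\le2\|v-b\|$, so $|p|\le C\delta$. For small $\delta$, it follows that $p$ is an interior point, that $q_p\in\mathcal U_{\delta_0}$, and that

$$v-q_p\perp\operatorname{range}Dq_p.\tag{6}$$

We claim that, if $\delta$ is small enough,

$$\varepsilon:=\|v-q_p\|+\|k_p\|\le C\|\mathcal Mv\|.\tag{7}$$

This proves the proposition, because (2), (b) and (7) give

$$\mathcal F(v)-\mathcal F(q_p)\le C\|\mathcal Mv\|^2,\qquad\mathcal F(q_p)-\mathcal F(b)\le C\|\mathcal Mv\|^{2/(1+\sigma)}.$$

Suppose that the claim fails. Then there are functions $v_j\to b$ uniformly, satisfying (3), with $\varepsilon_j>0$ and $\|\mathcal Mv_j\|=o(\varepsilon_j)$. Their parameters $p_j$ tend to $0$. Write

$$q_j=q_{p_j},\qquad k_j=k_{p_j},\qquad w_j=(v_j-q_j)/\varepsilon_j.$$

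**Compactness.** We have

$$\mathcal F(q_j)-\mathcal F(v_j)\le C\varepsilon_j^2.$$

For $n=1$, this is because $\mathcal F(q_j)\le\mathcal F(b)\le\mathcal F(v_j)$. For $n\ge2$, it follows from (2) with $v$ and $q$ exchanged, since $\|\mathcal Mq_j\|\le C\|k_j\|$ by (c).

Insert this bound into (1) and divide by $\varepsilon_j^2$:

$$\|\nabla_Sw_j\|^2+\varepsilon_j^{-2}\int_SR(v_j,q_j)\le C.\tag{8}$$

Since $\varepsilon_j^{-2}R(v_j,q_j)\ge-Cw_j^2$, the sequence $w_j$ is bounded in $H^1(S)$. Along a subsequence, $w_j\to w$ weakly in $H^1$, strongly in $L^2$ and almost everywhere, and $k_j/\varepsilon_j\to k\in K_B$. In particular,

$$\|w\|+\|k\|=1.\tag{9}$$

Moreover $w\in X$. This is trivial if $n=d$. If $n<d$, then $0\le\varepsilon_j^{-2}R(v_j,q_j)\to Vw^2$ almost everywhere. So (8) and Fatou's lemma give $\int_SVw^2<\infty$.

**The limit vanishes.** By the mean value theorem,

$$\frac{\mathcal Mv_j-\mathcal Mq_j}{\varepsilon_j}=-\Delta_Sw_j-\lambda w_j+V_jw_j,$$

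where $V_j\to V$ locally uniformly on $S^*$. Using (c), we pass to the limit and obtain

$$Lw=-|y|^{-2}k\qquad\text{on }S^*.$$

Test this equation with $k\in X$, and test $Lk=0$ with $w\in X$. Subtracting gives $\int_S|y|^{-2}k^2=0$. Thus $k=0$ and $w\in K$.

On the other hand, (6) passes to the limit and gives $w\perp\operatorname{range}Dq_0\supset K$. So $w=0$, contradicting (9). ∎

## 6. Proof of Theorem 1

Put $v(t)=u_{e^{-t}}|_S$ for $t\ge2$, and let $m=d+2\beta-2$. Dots denote derivatives in $t$. The equation $\Delta u=f(u)$ becomes

$$\ddot v-m\dot v=\mathcal Mv.\tag{10}$$

**The energy.** In these variables, Weiss's monotonicity formula [W1] reads

$$E(t):=\mathcal F(v(t))-\mathcal F(b)-\|\dot v(t)\|^2,\qquad E'=-2m\|\dot v\|^2.\tag{11}$$

Here is a derivation. Up to boundary terms, $J$ equals $\int e^{-mt}(\|\dot v\|^2+\mathcal F(v))\,dt$. Stationarity under the reparametrizations $t\mapsto t+s\,e^{mt}\zeta(t)$, with $\zeta\in C_c^\infty$, gives $\int(\zeta'E-2m\zeta\|\dot v\|^2)\,dt=0$, which is (11).

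Since $b$ is a blow-up, (R) gives times $t_j\to\infty$ with $v(t_j)\to b$ in $C^1(S)$ and $\dot v(t_j)\to0$ uniformly. Hence $E$ decreases to $0$.

**One step.** Let $\delta,\sigma$ be as in Proposition 2. Suppose that $E(T)\le1$, and that $\|v(t)-b\|_\infty\le\delta$ on $I=[T,T+1]$. Put $D=E(T)-E(T+1)$.

Either $\gamma\ge1$, or $v>0$ on $I\times S$. So, by (R), $v$ is $C^{1,1}$ on $I\times S$ and satisfies (10) there almost everywhere.

Adding (2) to the same inequality with $v$ and $q$ exchanged gives
$$\langle\mathcal Mv-\mathcal Mq,v-q\rangle\ge-\Lambda\|v-q\|^2.$$
By (10), the difference quotient $g(t)=(v(t+h)-v(t))/h$ therefore satisfies $\langle\ddot g-m\dot g,g\rangle\ge-\Lambda\|g\|^2$ when $t,t+h\in I$. Equivalently,

$$\|\dot g\|^2\le\Big(\frac12\partial_t^2-\frac m2\partial_t+\Lambda\Big)\|g\|^2.$$

Integrate against a cutoff supported inside $I$ and equal to $1$ on its middle third $I'$. Letting $h\to0$ gives $\int_{I'}\|\ddot v\|^2\le C\int_I\|\dot v\|^2$.

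By (10) and (11), there is then a time $t\in I'$ with $\|\mathcal Mv(t)\|^2\le CD$. Since $E(T+1)\le E(t)\le\mathcal F(v(t))-\mathcal F(b)$, Proposition 2 yields $E(T+1)^{1+\sigma}\le CD$. The function $s^{1+\sigma}$ is Lipschitz on $[0,1]$, so also

$$E(T)^{1+\sigma}\le C\big(E(T)-E(T+1)\big).\tag{12}$$

Let $\theta=(1-\sigma)/2$. By (11), (12) and the concavity of $s^\theta$,

$$\int_I\|\dot v\|\le CD^{1/2}\le CE(T)^{\theta-1}D\le C\big(E(T)^\theta-E(T+1)^\theta\big).\tag{13}$$

If $E(T)=0$, both ends of (13) vanish.

**The solution stays near $b$.** By (R), the functions $v(t)-b$ are bounded in $C^1(S)$. Each is therefore, in absolute value, at least half its maximum on a spherical cap of radius comparable to that maximum. This gives

$$\|v(t)-b\|_\infty\le C_u\|v(t)-b\|^{2/(d+1)}.\tag{14}$$

Choose $\delta'>0$ so that $\|v(t)-b\|\le\delta'$ implies $\|v(t)-b\|_\infty\le\delta$. Take $T=t_j$ with $j$ large, and put $e_i=E(T+i)\le1$.

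Suppose that $\|v(t)-b\|\le\delta'$ on $[T,T+N]$ for an integer $N\ge0$. This is true for $N=0$. Sum (13) over these $N$ unit intervals, and use (11) and Cauchy–Schwarz on the next one. We obtain

$$\|v(t)-b\|\le\|v(T)-b\|+Ce_0^\theta+Ce_0^{1/2}\qquad\text{on }[T,T+N+1].$$

For $j$ large, independently of $N$, the right side is at most $\delta'$. By induction, (12) and (13) hold on every interval $[T+i,T+i+1]$.

Summing (13) shows that $v(t)$ converges in $L^2(S)$. The limit is $b$, because $v(t_j)\to b$. Moreover,

$$\|v(t)-b\|\le Ce_i^\theta\qquad\text{for }t\ge T+i.\tag{15}$$

**The rate.** If $\sigma=0$, then (12) gives $e_i\le(1-c)^i$. If $\sigma>0$, then, as long as $e_{i+1}>0$, it gives

$$e_{i+1}^{-\sigma}-e_i^{-\sigma}\ge\sigma e_i^{-1-\sigma}(e_i-e_{i+1})\ge c,$$

and hence $e_i\le Ci^{-1/\sigma}$. By (14) and (15), for small $r$,

$$\|u_r-b\|_{L^\infty(B_1)}\le\sup_{t\ge|\log r|}\|v(t)-b\|_\infty\le\begin{cases}C_u|\log r|^{-\alpha_0}&\text{if }\sigma>0,\\ C_u\,r^{\alpha_0}&\text{if }\sigma=0,\end{cases}$$

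where $\alpha_0=\alpha_0(d,\gamma,b)>0$. Take $\alpha=\frac12\min\{\alpha_0,1\}$, and choose $r_0$ small enough to absorb $C_u$. This proves Theorem 1 and the polynomial rates. ∎

## 7. The one-dimensional cone when $\gamma\le1$

We now supply the two facts postponed in Section 2.

**For $\gamma<1$, the cone is not a minimizer**, and so it is not a blow-up. Since $\beta>1$, the function $b=c_0|y|^\beta$ solves $\Delta b=f(b)$ in distributions. Take $0\le\varphi\in C_c^\infty(B_1)$ with $\varphi(0)>0$. For $s>0$,

$$\frac{J(b+s\varphi)-J(b)}{s^2}=\int|\nabla\varphi|^2+\int\frac{R(b,b+s\varphi)}{s^2}.$$

Off $\{y=0\}$, the last integrand is nonpositive by concavity. As $s\to0$, it tends to $(\beta-1)(\beta-2)y^{-2}\varphi^2$, whose integral is $-\infty$. By Fatou's lemma, $J(b+s\varphi)<J(b)$ for small $s$.

**For $\gamma=1$, Proposition 2 holds.** Here $b=y^2/4$ and $L=-\Delta_S-2d$, with $Lb=-\frac12$. Let $v\in\mathcal U_\delta$ satisfy (3), where $\delta=1/(8d)$. Put $w=v-b$ and $Z=\{v=0\}$. Then

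$$Lw=\mathcal Mv+\tfrac12\mathbf 1_Z,\qquad\mathcal F(v)-\mathcal F(b)=\langle Lw,w\rangle.$$

The function $\frac1{4d}-b$ lies in $\ker L$ and is at least $\frac1{8d}$ on $Z$. Testing the first identity with it gives $|Z|\le C\|\mathcal Mv\|$.

By the Sobolev embedding, we can fix $s\in(1,2)$ with $L^s(S)\subset H^{-1}(S)$. Expanding $w$ in spherical harmonics, we obtain

$$\langle Lw,w\rangle\le C\|Lw\|_{H^{-1}}^2\le C\|\mathcal Mv\|^2+C|Z|^{2/s}\le C\|\mathcal Mv\|^{2/s}.$$

This is Proposition 2 with $\sigma=s-1$. ∎

## References

- [AP] H. W. Alt, D. Phillips, *A free boundary problem for semilinear elliptic equations*, J. Reine Angew. Math. 368 (1986), 63–107.
- [C] L. Caffarelli, *The obstacle problem revisited*, J. Fourier Anal. Appl. 4 (1998), 383–402.
- [CM] T. H. Colding, W. P. Minicozzi II, *Uniqueness of blowups and Łojasiewicz inequalities*, Ann. of Math. 182 (2015), 221–285.
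- [CSV1] M. Colombo, L. Spolaor, B. Velichkov, *A logarithmic epiperimetric inequality for the obstacle problem*, Geom. Funct. Anal. 28 (2018); arXiv:1708.02045.
- [CSV2] M. Colombo, L. Spolaor, B. Velichkov, *On the asymptotic behavior of the solutions to parabolic variational inequalities*, J. Reine Angew. Math. 768 (2020); arXiv:1809.06075.
- [CT] M. Carducci, G. Tortone, *Uniqueness of the blow-up for some Alt-Phillips cones*, arXiv:2606.17015 (2026).
- [CV] M. Carducci, B. Velichkov, *Uniqueness of one-phase cones with isolated singularity*, arXiv:2609.35175 (2026).
- [L] S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS notes, 1965.
- [P] D. Phillips, *A minimization problem and the regularity of solutions in the presence of a free boundary*, Indiana Univ. Math. J. 32 (1983), 1–17.
- [S] L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983), 525–571.
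- [W1] G. S. Weiss, *Partial regularity for weak solutions of an elliptic free boundary problem*, Comm. Partial Differential Equations 23 (1998), 439–455.
- [W2] G. S. Weiss, *A homogeneity improvement approach to the obstacle problem*, Invent. Math. 138 (1999), 23–50.
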